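\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\theoremstyle{definition}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{defi}[teo]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Stability and uniqueness of gas measures beyond heavy diluteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fern\'andez, Groisman and Saglietti proved that gas measures are unique, and stable under perturbations and discretizations, when a diluteness coefficient $\alpha$ is smaller than $1$. In the same generality we show that: (1) stability, including their almost sure coupling, needs no smallness condition and holds whenever the target model has a unique Gibbs measure; (2) uniqueness holds for $\alpha<e/2$, with attractive or many-body interactions and particles of unbounded size; (3) this constant improves to $2$ for a constant size function, and to the optimal value $e$ for repulsive pair interactions.
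\end{abstract}
\maketitle

\section{Introduction}

A continuum gas is usually simulated, and often analysed, through a nearby model which has slightly different parameters or lives on a fine lattice. Fern\'andez, Groisman and Saglietti \cite{FGS} asked when the equilibrium state of a \emph{target} model survives such a change. Their framework covers point processes, lattice gases and contour ensembles, and their answer involves the coefficient
\begin{equation}\label{eq:alpha}
\alpha_q:=\sup_x\frac{b}{q(x)}\int_{V(x)}q\,d\nu .
\end{equation}
Here $\nu$ is the free intensity, $b$ bounds the Boltzmann factor for inserting a particle, $V(x)$ contains the particles that may interact with $x$, and $q\ge1$ is a size function. Their main result \cite[Theorem 3.4]{FGS} says that if $\alpha_q<1$ then: (a) the target and its perturbations have unique gas measures; (b) the perturbed measures converge to that of the target; (c) all these measures can be coupled so that on each bounded set the perturbed sample is eventually the exact image of the target sample. The hypothesis serves to make the clans of ancestors of \cite{FFG} finite. This leaves two questions.

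\begin{description}
\item[Stability] Do (b) and (c) hold when the clans are infinite, for example throughout the uniqueness region?
\item[Uniqueness] Is $1$ the right constant for (a), if nothing is known about the interaction except $b$ and $V$?
\end{description}

Much has been learned about uniqueness for \emph{pair} potentials. For repulsive ones, Michelen and Perkins reached activity $e/C_\phi$, where $C_\phi=\int(1-e^{-\phi})$, and then replaced $C_\phi$ by a connective constant \cite{MP1,MP2}. In $\R^d$, G\"obel et al.\ \cite{GJ} proved uniqueness up to a spectral threshold which can be far larger. Locally stable pair potentials are treated in \cite{BGP,He}. For general interactions less is available. Zero-free disks for repulsive many-body potentials are given in \cite{HPP}. The contraction condition of Garcia and Kurtz \cite{GK} profits from weak interactions, but reduces to $\alpha_q<1$ for strong ones. Disagreement percolation \cite{HH,LO,B} profits from low-dimensional geometry, but its threshold tends to $\alpha_1=1$ in high dimension \cite{P} and on trees of high degree. We know of no earlier criterion that applies to all gas models with a constant larger than $1$.

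Our results are as follows.

\begin{itemize}
\item Conclusions (b) and (c) hold as soon as the target has a unique Gibbs measure, even if the perturbed models have several. Every uniqueness theorem for models in this framework thus becomes a stability theorem. When the target has several phases, (b) still implies (c).
\item Conclusion (a) holds for every gas model with $\alpha_q<e/2$, and for every gas model with $\alpha_1<2$.
\item For repulsive pair interactions, which include polymer and contour ensembles, (a) holds when $\alpha_q<e$. This is a size-weighted form of the bound in \cite{MP1}, and it is optimal.
\end{itemize}

We do not determine the best constant for general interactions: we only show that it lies in $[e/2,e]$. Also, our coupling, unlike that of \cite{FGS}, does not come with a simulation algorithm.

Section \ref{sec:setup} fixes the setting, Section \ref{sec:main} states the results and Section \ref{sec:apps} applies them. Section \ref{sec:infl} develops the tool that replaces the ancestor algorithm. It consists of inequalities for the influence of one particle on a hidden label which selects the phase. The proofs are completed in Section \ref{sec:proofs}.

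\section{The basic setup}\label{sec:setup}

\subsection{Configuration space}
Let $X=S\times G$, where the location space $S$ and the spin space $G$ are locally compact complete separable metric spaces. Fix compact sets $\Lambda_k\nearrow S$ which eventually contain any given compact set, and put $X_k=\Lambda_k\times G$. Let $\cN$ be the space of counting measures on $X$ that are finite on every $X_k$, with the vague topology, and let $\cN_f$ consist of the finite ones. We write $\eta_A$ for the restriction of $\eta$ to $A$, $\eta+x$ for $\eta+\delta_x$, and $|\sigma|$ for $\sigma(X)$. Particles and subconfigurations are always counted with multiplicity. A function is \emph{local} if it is a measurable function of some $\eta_{X_k}$. \emph{Local convergence} of laws means convergence of the expectations of all bounded local functions.

An \emph{intensity} is a Borel measure $\nu$ with $\nu(X_k)<\infty$ for all $k$. We regard $L^\nu_A=\sum_{n\ge0}\frac1{n!}(\nu|_A)^{\otimes n}$ as a measure on $\cN_f$, and write $L_A=L^\nu_A$ and $L=L_X$. The measure $L_A$ has mass $e^{\nu(A)}$, and for $g\ge0$
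\begin{equation}\label{eq:mecke}
\int\sum_{y\in\sigma}g(y,\sigma-y)\,L_A(d\sigma)=\int\!\!\int_Ag(y,\sigma)\,\nu(dy)\,L_A(d\sigma).
\end{equation}

\subsection{Gas models}
We describe interactions by their Boltzmann weights.

\begin{defi}
A \emph{range} for $\nu$ is a family of Borel sets $V(x)$, $x\in X$, with $\nu(V(x))<\infty$. For $b\in(0,\infty)$, a \emph{$(b,V)$-weight} is a measurable $w:\cN_f\to[0,\infty)$ with $w(\emptyset)=1$ such that, for all $\sigma$ and $x$,
\begin{enumerate}
\item[(W1)] $w(\sigma+x)\le b\,w(\sigma)$;
\item[(W2)] $w(\sigma+x+y)\,w(\sigma)=w(\sigma+x)\,w(\sigma+y)$ whenever $y\notin V(x)$.
\end{enumerate}
A \emph{model} is a pair $(\nu,w)$ in which $w$ is a $(b,V)$-weight for some $b$ and some range $V$.
\end{defi}

Put $V(\sigma)=\bigcup_{x\in\sigma}V(x)$ and, with the convention $0/0=0$, define the \emph{kernel}
\[
\kappa(\sigma,\eta)=\limsup_{k\to\infty}\frac{w(\sigma+\eta_{X_k})}{w(\eta_{X_k})}\le b^{|\sigma|}.
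\]
Call $\eta$ \emph{allowed} if $w(\xi)>0$ for all finite $\xi\le\eta$. If $\eta$ is not allowed then $\kappa(\cdot,\eta)=0$. By induction, (W2) remains true when $x$ is replaced by a finite configuration. Hence, for allowed $\eta$,
\begin{equation}\label{eq:loc}
\kappa(\sigma,\eta)=\frac{w(\sigma+\xi)}{w(\xi)}\qquad\text{for every finite $\xi$ with }\eta_{V(\sigma)}\le\xi\le\eta .
\end{equation}
It follows that, for any $\eta$ with $\eta(V(\sigma+\tau))<\infty$,
\begin{equation}\label{eq:cocycle}
\kappa(\sigma+\tau,\eta)=\kappa(\sigma,\eta)\,\kappa(\tau,\eta+\sigma).
\end{equation}

\begin{defi}
The law of a point process $\eta$ is a \emph{Gibbs measure} of $(\nu,w)$ if
\begin{equation}\label{eq:gnz}
E\sum_{x\in\eta}g(x,\eta-x)=\int E\bigl[\kappa(x,\eta)g(x,\eta)\bigr]\,\nu(dx)
\end{equation}
for all measurable $g\ge0$. The set of Gibbs measures is denoted by $\cG(\nu,w)$.
\end{defi}

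This is the Georgii--Nguyen--Zessin form of the DLR equations \cite{NZ}. It gives $E\eta(A)\le b\nu(A)$, so for fixed $\sigma,\tau$ identity \eqref{eq:cocycle} holds almost surely. Taking $g=\one\{\kappa=0\}$ shows that $\eta$ is almost surely allowed. Iterating \eqref{eq:gnz} gives, for $\nu(A)<\infty$ and $g\ge0$,
\begin{equation}\label{eq:dlr}
Eg(\eta)=\int E\bigl[\kappa(\sigma,\eta)\,g(\eta+\sigma);\ \eta(A)=0\bigr]\,L_A(d\sigma).
\end{equation}
In particular $P(\eta(A)=0)\ge e^{-b\nu(A)}$.

\subsection{Examples of gas models}
A \emph{repulsive pair weight} has the form
\begin{equation}\label{eq:pair}
w(x_1+\dots+x_n)=\prod_iz(x_i)\prod_{i<j}\bigl(1-f(x_i,x_j)\bigr),
\end{equation}
where $0\le z\le b$, the function $f$ is symmetric with values in $[0,1]$, and $f(x,y)=0$ for $y\notin V(x)$.

A gas model $(\nu,H)$ in the sense of \cite{FGS}, Gibbsian or not, is given by local Hamiltonians $H_{\Lambda|\eta}$. The energy leap $\Delta E_{\Lambda|\eta}(x)$ caused by inserting $x$ is bounded below by a constant $\Delta E$, is unaffected by the addition of a particle outside a set $I(x)$ of finite measure, and has a limit $\Delta E_\eta(x)$ as $\Lambda\nearrow S$. We take Hamiltonians to be hereditary, that is, adding particles cannot make an infinite energy finite. This is implicit in \cite{FGS}, where the finite-volume measures are invariant under a birth-and-death dynamics. To $H$ we attach
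\begin{equation}\label{eq:wH}
w^H(x_1+\dots+x_n)=\exp\Bigl(-\sum_{i=1}^n\Delta E_{x_1+\dots+x_{i-1}}(x_i)\Bigr).
\end{equation}
The \emph{gas measures} of \cite{FGS} are the local limits of finite-volume measures whose boundary condition $\eta$ satisfies $\eta(I(X_k))<\infty$ for all $k$, where $I(B)=\bigcup_{x\in B}I(x)$. We check in Section \ref{sec:cor} that $w^H$ is an $(e^{-\Delta E},I)$-weight, and that gas measures exist and belong to $\cG(\nu,w^H)$.

\subsection{Approximation families}
Let $D_\eps:X\to X$, $0\le\eps\le\eps_0$, be measurable maps such that $D_0$ is the identity, $D_\eps x\to x$ as $\eps\to0$ for every $x$, and $\bigcup_\eps D_\eps^{-1}(B)$ is relatively compact whenever $B$ is. The approximation families of \cite{FGS} have these properties. The maps act on configurations particle by particle.

\begin{defi}\label{def:pert}
A family of models $(\nu^\eps,w^\eps)_{0\le\eps\le\eps_0}$ is a \emph{$(b,V)$-perturbation} of the target $(\nu,w)=(\nu^0,w^0)$ if:
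\begin{enumerate}
\item[i.] $\nu^\eps=\nu\circ D_\eps^{-1}$;
\item[ii.] $\hat w^\eps(\sigma):=w^\eps(D_\eps\sigma)\to w(\sigma)$ as $\eps\to0$, for $L$-almost every $\sigma$;
\item[iii.] $V$ is a range for $\nu$ and every $\hat w^\eps$ is a $(b,V)$-weight.
\end{enumerate}
\end{defi}

No smallness is required here. A change of intensity by a density, such as a change of fugacity, is covered by moving the density into the weight.

\section{Main results}\label{sec:main}

The first theorem removes the diluteness hypothesis from the stability statements.

\begin{teo}[Stability]\label{teo:stab}
Every model has a Gibbs measure. Let $(\nu^\eps,w^\eps)$ be a $(b,V)$-perturbation of $(\nu,w)$, and for each $\eps>0$ choose any $\mu^\eps\in\cG(\nu^\eps,w^\eps)$. Then:
\begin{enumerate}
\item[i.] Every sequence $\eps_n\to0$ has a subsequence along which $\mu^{\eps_n}$ converges weakly to an element of $\cG(\nu,w)$. In particular, if $\cG(\nu,w)=\{\mu^0\}$ then $\mu^\eps\to\mu^0$ weakly.
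\item[ii.] Whenever $\mu^\eps$ converges weakly to some $\mu^0$, there is a coupling $(\cZ^\eps)_{0\le\eps\le\eps_0}$ of the measures $\mu^\eps$ with the following property. Almost surely, for every relatively compact Borel set $B$ there is $\eps_B>0$ such that
\begin{equation}\label{eq:couple}
\cZ^\eps_B=D_\eps\bigl(\cZ^0_{D_\eps^{-1}(B)}\bigr)\qquad\text{for all }\eps\le\eps_B .
\end{equation}
In particular $\cZ^\eps\to\cZ^0$ vaguely almost surely. If every $D_\eps$ is the identity, then $\mu^\eps\to\mu^0$ locally.
\end{enumerate}
\end{teo}

The second theorem gives uniqueness. Recall the coefficient \eqref{eq:alpha}. For a weight of the form \eqref{eq:pair} put
\[
\alpha^f_q:=\sup_x\frac b{q(x)}\int f(x,y)q(y)\,\nu(dy)\le\alpha_q .
\]

\begin{teo}[Uniqueness]\label{teo:uniq}
Let $w$ be a $(b,V)$-weight. Then $(\nu,w)$ has exactly one Gibbs measure if, for some measurable $q:X\to[1,\infty)$, one of the following holds:
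\begin{enumerate}
\item[(U1)] $\alpha_q<e/2$.
\item[(U2)] $\alpha_q\,\alpha_{q^2}<4$. For $q\equiv1$ this reads $b\sup_x\nu(V(x))<2$.
\item[(U3)] $w$ is a repulsive pair weight and $\alpha_q^f<e$.
\end{enumerate}
If each $\hat w^\eps$ in a $(b,V)$-perturbation satisfies one of these conditions, then each $(\nu^\eps,w^\eps)$ has exactly one Gibbs measure.
\end{teo}

Together these results contain the main theorem of \cite{FGS}.

\begin{cor}\label{cor:main}
Let $(\nu^\eps,H^\eps)$ satisfy the hypotheses of \cite[Theorem 3.4]{FGS}, with the inequality $\alpha_q<1$ replaced by $\nu^0(V(x))<\infty$ for all $x$. Then $(\nu^\eps,w^{H^\eps})$ is an $(e^{-\Delta E},V)$-perturbation. If the target has a unique Gibbs measure, conclusions (b) and (c) hold for every choice of gas measures. If $\alpha_q<e/2$, or if (U2) or (U3) holds for every $\hat w^\eps$, then (a), (b) and (c) all hold.
\end{cor}

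\section{Applications}\label{sec:apps}

\subsection{Discretizations in $\R^d$}
Let $X=\R^d$, let $\nu$ be $z$ times Lebesgue measure, and let $|B_R|$ be the volume of a ball of radius $R$. Suppose that $w$ is a $(b,V)$-weight, where $V(x)$ is the closed ball of radius $R$ around $x$, and that $w$ is continuous at $L$-almost every configuration. Take $D_\eps x=\eps\lfloor x/\eps\rfloor$ and $w^\eps=w$. Then $(\nu^\eps,w)$ is the gas on $\eps\Z^d$ with fugacity $z\eps^d$. Since $|D_\eps x-x|\le\eps\sqrt d$, this family is a perturbation whose range consists of balls of radius $R+2\eps_0\sqrt d$. Choosing $\eps_0$ small, we obtain from (U2) and Theorem \ref{teo:stab}:

\begin{cor}\label{cor:rd}
If $zb|B_R|<2$, the continuum gas and all its sufficiently fine discretizations have unique Gibbs measures. These converge weakly and admit the coupling \eqref{eq:couple}.
\end{cor}

An example with $b=1$ is the $k$-body hard core, which forbids any $k$ points of diameter at most $R$. Here \cite{FGS} and \cite{GK} require $z|B_R|<1$, and disagreement percolation requires $z|B_R|<1+o(1)$ as $d\to\infty$ \cite{P}. In the lowest dimensions the percolation threshold exceeds $2$, and Theorem \ref{teo:stab} then gives stability up to that threshold.

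For hard spheres ($k=2$), the continuum Gibbs measure is unique for $z<\lambda_{\rm spec}$ by \cite[Theorem 1.1]{GJ}. As computed there, $\lambda_{\rm spec}|B_R|$ is about $7.56$ for $d=2$, about $11.6$ for $d=3$, and $(e/2+o(1))^{d/2}$ as $d\to\infty$. Theorem \ref{teo:stab} therefore gives:

\begin{cor}
For hard spheres with $z<\lambda_{\rm spec}$, arbitrary Gibbs measures of the lattice models converge weakly to the continuum Gibbs measure and admit the coupling \eqref{eq:couple}.
\end{cor}

\subsection{The Peierls contours model}
In this model a contour $\gamma$ has fugacity $e^{-2\beta|\gamma|}$, and contours may not intersect. Put
\[
\alpha_P(\beta)=\sup_\gamma\frac1{|\gamma|}\sum_{\gamma'\cap\gamma\ne\emptyset}|\gamma'|e^{-2\beta|\gamma'|}.
\]
The condition used in \cite{FFG,FGS} is $\alpha_P<1$.

\begin{cor}
If $\alpha_P(\beta_0)<e$, then for every $\beta\ge\beta_0$ there is a unique gas measure, and it is locally continuous in $\beta$.
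\end{cor}

\begin{proof}
Take $\nu(\{\gamma\})=e^{-2\beta_0|\gamma|}$, $z(\gamma)=e^{-2(\beta-\beta_0)|\gamma|}$, $b=1$ and $q(\gamma)=|\gamma|$. Apply (U3), and then Theorem \ref{teo:stab} with $D_\eps$ equal to the identity.
\end{proof}

\subsection{The hard-core model on a tree}
On the $\Delta$-regular tree, $\Delta\ge3$, the hard-core gas with fugacity $z$ has a unique Gibbs measure if and only if $z\le z_c=(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta$ \cite{K}. This example marks the limits of our results.

\begin{itemize}
\item Here $\alpha_1=\alpha_1^f=(\Delta+1)z$, and $(\Delta+1)z_c\to e$ as $\Delta\to\infty$. So the constant in (U3) is optimal, and the constants $e/2$ and $2$ cannot be raised above $e$.
\item Theorem \ref{teo:stab} applies to the target $z_c$ with perturbations $z_c+\eps$, each of which has several Gibbs measures. So (b) and (c) can hold where (a) fails.
\end{itemize}

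Finally, the constant family $w^\eps=w$, $D_\eps=\mathrm{id}$ shows that uniqueness for the target cannot be dropped if every choice of $\mu^\eps$ is to converge.

\section{Labelled states and influences}\label{sec:infl}

Replacing $(\nu,w)$ by $(b\nu,\,b^{-|\sigma|}w(\sigma))$ changes neither the Gibbs measures nor the coefficients. \emph{From now on $b=1$.} In this section $\nu$ and $V$ are fixed.

We bound influences simultaneously for all interactions with range $V$. This gives us the freedom to change the interaction during an estimate. The idea of controlling influences under all conditionings is familiar from spectral independence \cite{ALO}. The interpolation in Section \ref{sec:reveal} is a continuum version of the negative-fields localization of \cite{CE}.

\subsection{Definitions and tilts}

\begin{defi}
A \emph{labelled state} consists of a measure $\lambda\le\nu$, a $(1,V)$-weight $u$, and the law $P$ of a pair $(\eta,F)\in\cN\times\{0,1\}$ such that the conditional laws of $\eta$ given $F$ belong to $\cG(\lambda,u)$. With $\kappa$ the kernel of $u$, the \emph{density} and the \emph{influence} of $x\in X$ are
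\[
\rho(x)=E\kappa(x,\eta),\qquad J(x)=\frac{E[F\kappa(x,\eta)]}{\rho(x)}-EF ,
\]
where $J(x)=0$ if $\rho(x)=0$.
\end{defi}

Both $\rho$ and $|J|$ are at most $1$, and $\rho(x)>0$ exactly when $u(x)>0$. Equations \eqref{eq:gnz} and \eqref{eq:dlr} hold with $\lambda$ in place of $\nu$, also for test functions depending on $F$.

Call $\tau\in\cN_f$ an \emph{obstruction} if $u(\tau)=0$ and $u(\tau-y)>0$ for all $y\in\tau$. Then
\begin{equation}\label{eq:clique}
\xi+y+y'\text{ is an obstruction}\quad\Longrightarrow\quad y'\in V(y),
\end{equation}
since otherwise (W2) would give $0=u(\xi+y)u(\xi+y')>0$. For $x$ with $u(x)>0$, let $n_x(\eta)$ be the number of finite $\xi\le\eta$ such that $\xi+x$ is an obstruction. By \eqref{eq:clique}, $n_x(\eta)=n_x(\eta_{V(x)})$. Every configuration of weight zero contains an obstruction, and an allowed one contains none. So by \eqref{eq:loc}, almost surely,
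\begin{equation}\label{eq:zero}
\kappa(x,\eta)>0\iff n_x(\eta)=0 .
\end{equation}

\begin{lema}\label{lem:tilt}
Let $(\lambda,u,P)$ be a labelled state. Then $(\varphi\lambda,\,u',\,hP/Eh)$ is a labelled state in each of the following cases, where $0^0=1$.
\begin{enumerate}
\item[(T1)] $h(\eta)=\kappa(\sigma,\eta)\prod_{y\in\eta}\varphi(y)$ and $u'=u(\sigma+\cdot)/u(\sigma)$. Here $u(\sigma)>0$, and $\varphi:X\to[0,1]$ is measurable and equals $1$ outside a set of finite $\nu$-measure.
\item[(T2)] $h(\eta)=r^{n_x(\eta)}$, $u'=r^{n_x}u$ and $\varphi=1$. Here $u(x)>0$ and $0\le r\le1$.
\item[(T3)] $h(\eta)=\kappa(x,\eta)^\theta$, $u'=u^{1-\theta}\bigl(u(x+\cdot)/u(x)\bigr)^\theta$ and $\varphi=1$. Here $u(x)>0$ and $0<\theta<1$.
\end{enumerate}
\end{lema}

\begin{proof}
In (T1) and (T3), $u'$ inherits (W1) and (W2) from $u$. In (T2), $n_x$ is increasing and $n_x(\emptyset)=0$. Moreover, for $y'\notin V(y)$, \eqref{eq:clique} gives
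\[
n_x(\xi+y+y')+n_x(\xi)=n_x(\xi+y)+n_x(\xi+y').
\]
So $u'$ is a $(1,V)$-weight in all cases. Also $Eh>0$, because $h$ is a positive constant on the event that a suitable set of finite measure is empty.

Let $\kappa'$ be the kernel of $u'$. We claim that for each $y$, almost surely,
\begin{equation}\label{eq:tilt}
\kappa(y,\eta)\,h(\eta+y)=\varphi(y)\,\kappa'(y,\eta)\,h(\eta).
\end{equation}
In (T1) we have $\kappa'(y,\eta)=\kappa(y,\eta+\sigma)$, and in (T3) we have $\kappa'(y,\eta)=\kappa(y,\eta)^{1-\theta}\kappa(y,\eta+x)^\theta$. In both cases \eqref{eq:tilt} follows from \eqref{eq:cocycle}. In (T2) it follows from \eqref{eq:loc} if $h(\eta)>0$, and otherwise both sides vanish. To conclude, apply \eqref{eq:gnz} to $h(\eta+y)g(y,\eta,F)$ and use \eqref{eq:tilt}.
\end{proof}

\subsection{Revealing the particles in a set}\label{sec:reveal}
Let $\cC$ be a class of labelled states closed under (T1). Fix a state in $\cC$ and a set $A$ with $\nu(A)<\infty$. For $t\in[0,1]$ put
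\[
Z_t(\sigma)=E\bigl[\kappa(\sigma,\eta)(1-t)^{\eta(A)}\bigr],\qquad
Y_t(\sigma)=E\bigl[F\kappa(\sigma,\eta)(1-t)^{\eta(A)}\bigr],\qquad
\Phi_t=Y_t/Z_t .
\]
We have $Z_t(\sigma)>0$ exactly when $u(\sigma)>0$, and we set $\Phi_t(\sigma)=0$ otherwise. Since $E\eta(A)<\infty$, these functions are continuously differentiable in $t$. By \eqref{eq:gnz} and \eqref{eq:cocycle},
\begin{equation}\label{eq:deriv}
-\partial_tZ_t(\sigma)=\int_AZ_t(\sigma+y)\,\lambda(dy),\qquad
-\partial_tY_t(\sigma)=\int_AY_t(\sigma+y)\,\lambda(dy).
\end{equation}
If $u(\sigma)>0$, the tilt (T1) with $\varphi=1-t\one_A$ is a state in $\cC$. Its density and influence are
\begin{equation}\label{eq:pinned}
\rho_{t,\sigma}(y)=\frac{Z_t(\sigma+y)}{Z_t(\sigma)},\qquad J_{t,\sigma}(y)=\Phi_t(\sigma+y)-\Phi_t(\sigma),
\end{equation}
where the second formula holds when $\rho_{t,\sigma}(y)>0$.

In what follows, $\Gamma:X\to[0,\infty)$ is a measurable function.

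\begin{lema}\label{lem:var}
If $\rho J^2\le\Gamma$ for all states in $\cC$, then every state in $\cC$ satisfies
\[
\Var\bigl(E[F\mid\eta_A]\bigr)\le\int_A\Gamma\,d\nu .
\]
\end{lema}

\begin{proof}
Let $Q(t)=\int t^{|\sigma|}Z_t(\sigma)\Phi_t(\sigma)^2\,L_A^\lambda(d\sigma)$. Then $Q(0)=(EF)^2$. By \eqref{eq:dlr}, $\eta_A$ has law $Z_1L_A^\lambda$ and $E[F\mid\eta_A]=\Phi_1(\eta_A)$. So the variance equals $Q(1)-Q(0)$.

By \eqref{eq:deriv},
\[
\partial_t\bigl(Z_t\Phi_t^2\bigr)(\sigma)=\int_AZ_t(\sigma+y)\bigl[\Phi_t(\sigma)^2-2\Phi_t(\sigma)\Phi_t(\sigma+y)\bigr]\lambda(dy).
\]
The $t$-derivative of the integrand of $Q$ is thus bounded by $|\sigma|+2\lambda(A)$, and we may differentiate under the integral. We apply \eqref{eq:mecke} to the term that comes from $t^{|\sigma|}$, and obtain
\begin{align*}
Q'(t)&=\int t^{|\sigma|}\int_AZ_t(\sigma+y)\bigl[\Phi_t(\sigma+y)-\Phi_t(\sigma)\bigr]^2\lambda(dy)\,L_A^\lambda(d\sigma)\\
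&\le\int t^{|\sigma|}Z_t(\sigma)\,L_A^\lambda(d\sigma)\,\int_A\Gamma\,d\nu ,
\end{align*}
where the inequality uses \eqref{eq:pinned}. The first line, applied with $F\equiv1$, shows that $\int t^{|\sigma|}Z_t\,dL^\lambda_A$ is constant in $t$, and hence equal to $1$.
\end{proof}

The next lemma is an analytic form of the coupling that reveals two gases in $V(x)$ and matches their particles as often as possible.

\begin{lema}\label{lem:l1}
If $\rho|J|\le\Gamma$ for all states in $\cC$, then every state in $\cC$ satisfies
\[
|J(x)|\le\int_{V(x)}\Gamma\,d\nu\qquad\text{for all }x.
\]
\end{lema}

\begin{proof}
Take $A=V(x)$, $\ell=\lambda(A)$ and $C=\int_A\Gamma\,d\nu$. We may assume that $C<\infty$ and $u(x)>0$. For $\sigma$ supported in $A$ put
\[
g_s(\sigma)=\Phi_{1-s}(\sigma+x)-\Phi_{1-s}(\sigma)
\]
if $u(\sigma+x)>0$, and $g_s(\sigma)=0$ otherwise. Then $g_1(\emptyset)=J(x)$.

Fix $\sigma$ with $u(\sigma+x)>0$. On the event $\{\eta(A)=0\}$, \eqref{eq:loc} and \eqref{eq:cocycle} give $\kappa(\sigma+x,\eta)=\kappa(\sigma,\eta)\,u(\sigma+x)/u(\sigma)$. Hence $g_0=0$.

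Let $\rho_0,J_0$ and $\rho_1,J_1$ be the functions \eqref{eq:pinned} at time $1-s$ for $\sigma$ and for $\sigma+x$, respectively. By \eqref{eq:deriv},
\[
\partial_sg_s(\sigma)=\int_A(\rho_1J_1-\rho_0J_0)\,d\lambda .
\]
Let $c=\min(\rho_0,\rho_1)\in[0,1]$. Where $c(y)>0$ we have $J_1(y)-J_0(y)=g_s(\sigma+y)-g_s(\sigma)$. So the integrand at $y$ equals
\[
c\,\bigl[g_s(\sigma+y)-g_s(\sigma)\bigr]+(\rho_1-c)J_1-(\rho_0-c)J_0 .
\]
At most one of the last two terms is nonzero, and its modulus is at most $\Gamma(y)$. Put $\|g_s\|=\sup_\sigma|g_s(\sigma)|$, which is a Lipschitz function of $s$. Then
\[
\bigl|\partial_sg_s(\sigma)+\ell g_s(\sigma)\bigr|\le\int_A\bigl|c\,g_s(\sigma+y)+(1-c)\,g_s(\sigma)\bigr|\,\lambda(dy)+C\le\ell\|g_s\|+C .
\]
Therefore $e^{\ell s}\|g_s\|\le\int_0^se^{\ell r}(\ell\|g_r\|+C)\,dr$. The function $s\mapsto Cs$ satisfies this relation with equality, so Gronwall's inequality gives $\|g_s\|\le Cs$.
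\end{proof}

\subsection{Inserting a particle gradually}
Lemma \ref{lem:var} and the Cauchy--Schwarz inequality give $\rho(x)J(x)^2\le\int_{V(x)}\Gamma\,d\nu$, which recovers the threshold $1$. To do better, we use the variance bound at every stage of a continuous insertion of $x$.

\begin{lema}\label{lem:nested}
Let $\Psi$ be a bounded random variable and let $m\in(0,1]$. Let $(\Omega_p)_{m\le p\le1}$ be an increasing family of events with $P(\Omega_p)=p$ and $\Var(\Psi\mid\Omega_p)\le v$. Then
\[
m\bigl(E[\Psi\mid\Omega_m]-E\Psi\bigr)^2\le\frac{2v}e .
\]
\end{lema}

\begin{proof}
The functions $R_i(p)=E[\Psi^i;\Omega_p]$, $i=1,2$, are Lipschitz. By Cauchy--Schwarz on $\Omega_{p+h}\setminus\Omega_p$, we have $R_2'\ge(R_1')^2$ almost everywhere. Put $M=R_1/p$ and $W=R_2-R_1^2/p$. Then $0\le W(p)\le vp$ and
\[
W'=R_2'-2R_1'M+M^2\ge(R_1'-M)^2=p^2(M')^2 .
\]
So for every positive continuous function $\omega$,
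\begin{equation}\label{eq:cs}
\bigl(M(1)-M(m)\bigr)^2\le\int_m^1\omega W'\,dp\ \int_m^1\frac{dp}{\omega\,p^2}.
\end{equation}

If $m\ge1/2$, take $\omega=1$. This gives $m(M(1)-M(m))^2\le v(1-m)\le v/2$.

If $m<1/2$, take $\omega(p)=1/\max(p,2m)$ and put $r=1+\log\frac1{2m}$. The second integral in \eqref{eq:cs} equals $r$. Integrating by parts, the first equals
\[
W(1)-\frac{W(m)}{2m}+\int_{2m}^1\frac{W(p)}{p^2}\,dp\le vr .
\]
Since $m=e^{1-r}/2$, we get $m(M(1)-M(m))^2\le vr^2e^{1-r}/2$. The right side is largest at $r=2$, where it equals $2v/e$.
\end{proof}

\begin{prop}\label{prop:gen}
If $\rho J^2\le\Gamma$ for all labelled states, then every labelled state satisfies
\[
\rho(x)J(x)^2\le\frac2e\int_{V(x)}\Gamma\,d\nu\qquad\text{for all }x.
\]
\end{prop}

\begin{proof}
Assume that $m=\rho(x)>0$ and $v=\int_{V(x)}\Gamma\,d\nu<\infty$. Put $\Psi=E[F\mid\eta_{V(x)}]$ and
\[
h_s(\eta)=\begin{cases}(1-s)^{n_x(\eta)}&\text{if }0\le s\le1,\\ \kappa(x,\eta)^{s-1}&\text{if }1<s\le2.\end{cases}
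\]
Almost surely $h_s$ is a function of $\eta_{V(x)}$, and as $s$ grows it decreases continuously from $1$ to $\kappa(x,\eta)$. Continuity at $s=1$ is \eqref{eq:zero}. Hence $Eh_s$ decreases continuously from $1$ to $m$. For $p\in[m,1]$ let $s(p)$ be the largest $s$ with $Eh_s=p$. Take an independent uniform variable $U$ on $[0,1]$ and set $\Omega_p=\{U\le h_{s(p)}(\eta)\}$. These events increase with $p$, and $P(\Omega_p)=p$.

Given $\Omega_p$, the pair $(\eta,F)$ has law $h_{s(p)}P/p$. By Lemma \ref{lem:tilt} this is the law of a labelled state: use (T2) if $s(p)\le1$, (T3) if $1<s(p)<2$, and (T1) if $s(p)=2$. The tilt depends only on $\eta_{V(x)}$, so $\Psi$ is still the conditional expectation of $F$ given $\eta_{V(x)}$. Lemma \ref{lem:var} now gives $\Var(\Psi\mid\Omega_p)\le v$. Finally $E[\Psi\mid\Omega_m]-E\Psi=J(x)$, and Lemma \ref{lem:nested} applies.
\end{proof}

For repulsive pair weights, inserting a particle only lowers the intensity of the others. The next argument expresses the contraction of Michelen and Perkins \cite{MP1,MP2} in terms of influences.

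\begin{prop}\label{prop:pair}
Fix $f$, and let $\cC_f$ be the class of labelled states whose weight has the form \eqref{eq:pair} with some $z\le1$. This class is closed under (T1). If $\rho J^2\le\Gamma$ for all states in $\cC_f$, then every state in $\cC_f$ satisfies
\[
\rho(x)J(x)^2\le\frac1e\int f(x,y)\Gamma(y)\,\nu(dy)\qquad\text{for all }x.
\]
\end{prop}

\begin{proof}
The tilt (T1) multiplies $z(y)$ by $\prod_{y'\in\sigma}(1-f(y,y'))$, which proves the first claim.

Assume that $z(x)>0$. Put $h_t=\prod_{y\in\eta}(1-tf(x,y))$, $p(t)=Eh_t>0$ and $M(t)=E[Fh_t]/p(t)$. Almost surely $\kappa(x,\eta)=z(x)h_1$. Therefore $\rho(x)\le p(1)$ and $J(x)=M(1)-M(0)$. The tilt by $h_t$ is of type (T1); let $\rho_t$ and $J_t$ be its density and influence. Differentiating and using \eqref{eq:gnz}, we get
\[
-\frac{p'(t)}{p(t)}=\int f(x,y)\rho_t(y)\,\lambda(dy),\qquad
-M'(t)=\int f(x,y)\rho_t(y)J_t(y)\,\lambda(dy).
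\]
Cauchy--Schwarz in the variables $(t,y)$ gives
\[
J(x)^2\le\log\frac1{p(1)}\,\int f(x,y)\Gamma(y)\,\nu(dy).
\]
The claim follows because $p\log(1/p)\le1/e$.
\end{proof}

\section{Proofs of Theorems \ref{teo:stab} and \ref{teo:uniq} and Corollary \ref{cor:main}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{teo:stab}}
We first study limits of Gibbs measures with a common intensity. We then lift each perturbed measure to the intensity of the target, and finally couple the lifts.

\subsubsection{Limits of Gibbs measures}
If $\mu\in\cG(\nu,w)$, then by \eqref{eq:dlr} the law of $\eta_{X_k}$ has the density
\[
j_k^\mu(\sigma)=\mu\bigl[\kappa(\sigma,\eta);\ \eta(X_k)=0\bigr]\le1
\]
with respect to $L_{X_k}$. The compactness statement below is standard, see for example \cite{B}. The coupling will rest on the pointwise convergence of the densities.

\begin{prop}\label{prop:limit}
Let $w_n$ and $w$ be $(1,V)$-weights with $w_n\to w$ outside an $L$-null set $O$, and let $\mu_n\in\cG(\nu,w_n)$.
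\begin{enumerate}
\item[i.] Some subsequence of $(\mu_n)$ converges locally.
\item[ii.] If $\mu_n\to\mu$ locally, then $\mu\in\cG(\nu,w)$. Moreover $j_k^{\mu_n}(\sigma)\to j_k^\mu(\sigma)$ for all $k$ and all $\sigma$ outside an $L$-null set $O'$ which depends only on $O$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Each $L_{X_k}$ is finite. Along a diagonal subsequence, $j_k^{\mu_n}$ converges weak-$*$ in $L^\infty(L_{X_k})$ for every $k$. The limits are consistent probability densities, and Kolmogorov's theorem provides the local limit.

(ii) Let $\kappa_n$ be the kernel of $w_n$. Apply \eqref{eq:dlr} with $A=V(\xi)$ and $g=\kappa_n(\xi,\cdot)$. On $\{\eta(A)=0\}$ we have, almost surely,
\[
\kappa_n(\sigma,\eta)\kappa_n(\xi,\eta+\sigma)=\kappa_n(\xi,\eta)\kappa_n(\sigma,\eta+\xi)\le w_n(\xi).
\]
Hence
\begin{equation}\label{eq:forb}
j_k^{\mu_n}(\xi)\le\mu_n[\kappa_n(\xi,\cdot)]\le e^{\nu(V(\xi))}w_n(\xi).
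\end{equation}
So $j_k^{\mu_n}\to0$ almost everywhere on $\{w=0\}$, and $\mu$ is carried by configurations that are allowed for $w$. The mean measure of $\mu$ is at most $\nu$, as is that of each $\mu_n$.

Let $O'=\{\sigma:L\{\xi:\sigma+\xi\in O\}>0\}$. This set is $L$-null by Fubini's theorem. We claim that for $\sigma\notin O'$ and every local $g$ with $|g|\le1$,
\begin{equation}\label{eq:conv}
\mu_n[\kappa_n(\sigma,\cdot)\,g]\longrightarrow\mu[\kappa(\sigma,\cdot)\,g].
\end{equation}
By \eqref{eq:loc}, replacing $\eta$ by $\eta_{X_l}$ inside the kernels changes each side by at most $\nu(V(\sigma)\setminus X_l)$. This bound does not depend on $n$ and vanishes as $l\to\infty$. For fixed $l$, dominated convergence gives
\[
\int\bigl|\kappa_n(\sigma,\xi)-\kappa(\sigma,\xi)\bigr|\,j_l^{\mu_n}(\xi)\,L_{X_l}(d\xi)\longrightarrow0 .
\]
Indeed, the first factor tends to $0$ almost everywhere on $\{w>0\}$, and by \eqref{eq:forb} the second does so on $\{w=0\}$. Since $\kappa(\sigma,\eta_{X_l})g(\eta)$ is a bounded local function, \eqref{eq:conv} follows.

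Now take the test function $\one_C(x)g(\eta)$ in \eqref{eq:gnz}, with $C\subseteq X_k$. The right side converges by \eqref{eq:conv} and dominated convergence. The left side is the expectation of a local function bounded by $\eta(X_k)$. This variable is uniformly integrable because $j_k^{\mu_n}\le1$, so the left side converges too. Such test functions determine \eqref{eq:gnz}, and therefore $\mu\in\cG(\nu,w)$. The convergence of the densities is \eqref{eq:conv} with $g=\one\{\eta(X_k)=0\}$.
\end{proof}

Existence follows for any model. Put $w_n(\sigma)=w(\sigma)\one\{\sigma=\sigma_{X_n}\}$. By \eqref{eq:mecke}, the probability measure proportional to $w_nL$ belongs to $\cG(\nu,w_n)$, and Proposition \ref{prop:limit} applies.

\subsubsection{Lifting the perturbed measures}

\begin{lema}\label{lem:lift}
Every $\mu^\eps\in\cG(\nu^\eps,w^\eps)$ is the image under $D_\eps$ of some $\hat\mu^\eps\in\cG(\nu,\hat w^\eps)$.
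\end{lema}

\begin{proof}
Since $\nu^\eps$ is $\sigma$-finite, we can disintegrate $\nu=\int K(x',\cdot)\,\nu^\eps(dx')$. Here $K$ is a probability kernel, and $K(x',\cdot)$ is carried by $D_\eps^{-1}\{x'\}$ for $\nu^\eps$-almost every $x'$. Sample $\zeta$ from $\mu^\eps$, and replace each of its particles $x'$ independently by a sample from $K(x',\cdot)$. The resulting configuration $\eta$ satisfies $D_\eps\eta=\zeta$ almost surely. Its mean measure is at most a constant times $\nu$, so $\eta\in\cN$ almost surely.

Let $\kappa^\eps$ and $\hat\kappa^\eps$ be the kernels of $w^\eps$ and $\hat w^\eps$. By \eqref{eq:loc}, for each $x$ we have $\hat\kappa^\eps(x,\eta)=\kappa^\eps(D_\eps x,\zeta)$ almost surely. Given $g\ge0$, let $\tilde g(x',\zeta')$ be the mean of $g$ over independent replacements of $x'$ and of the particles of $\zeta'$. Then
\begin{align*}
E\sum_{x\in\eta}g(x,\eta-x)&=E\sum_{x'\in\zeta}\tilde g(x',\zeta-x')
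=\int E\bigl[\kappa^\eps(x',\zeta)\tilde g(x',\zeta)\bigr]\nu^\eps(dx')\\
&=\int E\bigl[\hat\kappa^\eps(x,\eta)g(x,\eta)\bigr]\nu(dx).
\end{align*}
So the law of $\eta$ has the required properties.
\end{proof}

\subsubsection{Construction of the coupling}
The following construction is Thorisson's coupling in widening windows \cite{T}, adapted to an uncountable index set.

\begin{lema}\label{lem:couple}
Let $T\subseteq(0,\eps_0]$ accumulate at $0$, and suppose that $\hat\mu^\eps\to\mu$ locally as $\eps\to0$ in $T$. Then there are random configurations $\eta\sim\mu$ and $\eta^\eps\sim\hat\mu^\eps$, $\eps\in T$, with the following property. Almost surely, for every $k$, we have $\eta^\eps_{X_k}=\eta_{X_k}$ for all sufficiently small $\eps\in T$.
\end{lema}

\begin{proof}
Write $j_k^\eps$ and $j_k$ for the densities of $\hat\mu^\eps$ and $\mu$. Proposition \ref{prop:limit} applies, with the same null set, to every sequence in $T$ that tends to $0$. So $j_k^\eps\to j_k$ pointwise outside $O'$ as $\eps\to0$ in $T$.

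Let $g_{k,n}$ be the essential infimum, with respect to $L_{X_k}$, of $j_k$ and of all $j_k^\eps$ with $\eps\in T$, $\eps\le1/n$. It can be realized as the infimum of a countable subfamily, so $g_{k,n}\to j_k$ outside $O'$ as $n\to\infty$. Choose $n_1<n_2<\cdots$ such that $g_k:=g_{k,n_k}$ has integral at least $1-2^{-k}$.

Let $\eta\sim\mu$, let $U$ be an independent uniform variable on $[0,1]$, and put
\[
\Omega_k=\{Uj_k(\eta_{X_k})\le g_k(\eta_{X_k})\}.
\]
The law of $\eta_{X_k}$ restricted to $\Omega_k$ is $g_kL_{X_k}$, so $P(\Omega_k^c)\le2^{-k}$. For $\eps\in T\cap(1/n_{k+1},1/n_k]$ we define $\eta^\eps$ as follows.
\begin{itemize}
\item On $\Omega_k$, set $\eta^\eps_{X_k}=\eta_{X_k}$.
\item On $\Omega_k^c$, sample $\eta^\eps_{X_k}$ from the normalization of the nonnegative measure $(j_k^\eps-g_k)L_{X_k}$.
\item In both cases, complete $\eta^\eps$ using the conditional law under $\hat\mu^\eps$ given $\eta^\eps_{X_k}$.
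\end{itemize}
For $\eps>1/n_1$, sample $\eta^\eps$ directly from $\hat\mu^\eps$. Two further independent uniform variables, shared by all $\eps$, suffice for these samples. Each $\eta^\eps$ has law $\hat\mu^\eps$. By the Borel--Cantelli lemma, almost surely $\Omega_k$ occurs for all large $k$, and this gives the claim.
\end{proof}

\subsubsection{Conclusion}
In the setting of Lemma \ref{lem:couple}, put $\cZ^\eps=D_\eps\eta^\eps$ and $\cZ^0=\eta$. Then $\cZ^\eps$ has law $\mu^\eps$. If $B$ is relatively compact, a single $X_k$ contains all the sets $D_\eps^{-1}(B)$, and \eqref{eq:couple} follows for $\eps\in T$. If $\psi$ is continuous with support in $B$, then for small $\eps$
\[
\int\psi\,d\cZ^\eps=\sum_{x\in\eta_{X_k}}\psi(D_\eps x),
\]
and this tends to $\int\psi\,d\eta$. Thus local convergence $\hat\mu^\eps\to\mu$ along $T$ implies almost sure vague convergence of the coupling, and hence weak convergence $\mu^\eps\to\mu$ along $T$. Together with Proposition \ref{prop:limit}, this proves (i).

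For (ii), suppose that $\mu^\eps\to\mu^0$ weakly. By the previous paragraph, every local limit of $\hat\mu^\eps$ along a sequence $\eps_n\to0$ equals $\mu^0$. By compactness, $\hat\mu^\eps\to\mu^0$ locally. So we may take $T=(0,\eps_0]$. \qed

\subsection{Proof of Theorem \ref{teo:uniq}}
Under (U1) or (U2), let $\cC$ be the class of all labelled states. Under (U3), let $\cC=\cC_f$. Define
\[
c_1=\sup\frac{|J(x)|}{q(x)},\qquad c_2=\sup\frac{\rho(x)|J(x)|}{q(x)},\qquad c_3=\sup\frac{\rho(x)J(x)^2}{q(x)},
\]
where the suprema run over $x\in X$ and all states in $\cC$. Since $q\ge1$, we have $c_3\le c_2\le c_1\le1$. We show that $c_3=0$.

Under (U1), Proposition \ref{prop:gen} with $\Gamma=c_3q$ gives $c_3\le(2\alpha_q/e)\,c_3$, so $c_3=0$.

Under (U3), Proposition \ref{prop:pair} with the same $\Gamma$ gives $c_3\le(\alpha_q^f/e)\,c_3$, so $c_3=0$.

Under (U2), Lemma \ref{lem:l1} with $\Gamma=c_2q$ gives $c_1\le\alpha_qc_2$. The variable $\kappa(x,\eta)$ is almost surely a function of $\eta_{V(x)}$. It takes values in $[0,1]$, so its variance is at most $1/4$. Lemma \ref{lem:var} with $\Gamma=c_1c_2q^2$ then yields
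\[
\bigl(\rho(x)J(x)\bigr)^2=\Cov\bigl(\kappa(x,\eta),\,E[F\mid\eta_{V(x)}]\bigr)^2\le\tfrac14\,c_1c_2\,\alpha_{q^2}\,q(x)^2 .
\]
Hence $c_2^2\le\frac14\alpha_q\alpha_{q^2}c_2^2$, and so $c_2=c_3=0$.

Now let $\mu_0,\mu_1\in\cG(\nu,w)$. Let $F$ be a fair coin and, given $F$, sample $\eta$ from $\mu_F$. This defines a state in $\cC$. Lemma \ref{lem:var} with $\Gamma=0$ shows that $F$ is independent of $\eta_{X_k}$ for every $k$. Therefore $\mu_0=\mu_1$. Existence was proved above.

The statement on perturbations follows by applying this result to $(\nu,\hat w^\eps)$ and using Lemma \ref{lem:lift}. \qed

\subsection{Proof of Corollary \ref{cor:main}}\label{sec:cor}
We drop the normalization $b=1$. Let $(\nu,H)$ be a gas model of \cite{FGS}. For $\sigma$ supported in $\Lambda\times G$ put
\[
w_{\Lambda|\eta}(\sigma)=\exp\bigl(H_{\Lambda|\eta}(\emptyset)-H_{\Lambda|\eta}(\sigma)\bigr),
\]
and put $w_{\Lambda|\eta}(\sigma)=0$ otherwise. Adding $x\in\Lambda\times G$ to $\sigma$ multiplies this weight by $\exp(-\Delta E_{\Lambda|\sigma+\eta_{\Lambda^c\times G}}(x))$. So $w_{\Lambda|\eta}$ is an $(e^{-\Delta E},I)$-weight. By \eqref{eq:mecke}, the finite-volume measure with boundary condition $\eta$, restricted to $\Lambda\times G$, belongs to $\cG(\nu,w_{\Lambda|\eta})$.

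Suppose that $\eta(I(X_k))<\infty$ for all $k$, and fix $\sigma$. For large $\Lambda$, the set $\Lambda\times G$ contains $\sigma$ and all particles of $\eta$ in $I(\sigma)$. By the measurability axiom of \cite{FGS}, $H_{\Lambda|\eta}$ depends only on the finitely many particles of $\eta$ in $I(\Lambda\times G)\setminus(\Lambda\times G)$. Deleting them one at a time does not change the energy leaps of the particles of $\sigma$. Hence $w_{\Lambda|\eta}(\sigma)=w_{\Lambda|\emptyset}(\sigma)$, which tends to $w^H(\sigma)$ as $\Lambda\nearrow S$. It follows that \eqref{eq:wH} defines an $(e^{-\Delta E},I)$-weight. By Proposition \ref{prop:limit}, gas measures exist and belong to $\cG(\nu,w^H)$.

It remains to check Definition \ref{def:pert} for $w^\eps=w^{H^\eps}$. Hypothesis (i) of \cite[Theorem 3.4]{FGS} is our (i). Its hypothesis (iii) is a uniform lower bound $\Delta E$ on the leaps at image configurations, and gives (W1) for $\hat w^\eps$ with $b=e^{-\Delta E}$. The inclusion $D_\eps^{-1}(I^{H^\eps}(D_\eps x))\subseteq V(x)$ in its hypothesis (iv) gives (W2).

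Its hypothesis (ii) says that $\Delta E^{H^\eps}_{D_\eps\eta}(D_\eps x)\to\Delta E^{H^0}_\eta(x)$ whenever $\eta+x\notin N$, where $N$ is a Poisson-null event that is closed under the addition of particles. If $\sigma\notin N$, then no subconfiguration of $\sigma$ lies in $N$, and \eqref{eq:wH} gives $\hat w^\eps(\sigma)\to w^0(\sigma)$. Finally, $\{\eta:\eta_{X_k}\in N\}\subseteq N$ for every $k$, so $N\cap\cN_f$ is $L$-null.

Theorems \ref{teo:stab} and \ref{teo:uniq} now give the corollary. \qed

\begin{thebibliography}{99}

\bibitem{ALO} N. Anari, K. Liu and S. Oveis Gharan, \emph{Spectral independence in high-dimensional expanders and applications to the hardcore model}, Proc. FOCS 2020.

\bibitem{BGP} S. Baguley, A. G\"obel and M. Pappik, \emph{Uniqueness of locally stable Gibbs point processes via spatial birth-death dynamics}, arXiv:2407.01321.

\bibitem{B} S. Betsch, \emph{Structural properties of Gibbsian point processes in abstract spaces}, arXiv:2201.11415.

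\bibitem{CE} Y. Chen and R. Eldan, \emph{Localization schemes: a framework for proving mixing bounds for Markov chains}, Proc. FOCS 2022.

\bibitem{FFG} R. Fern\'andez, P. A. Ferrari and N. L. Garcia, \emph{Loss network representation of Peierls contours}, Ann. Probab. 29 (2001), 902--937.

\bibitem{FGS} R. Fern\'andez, P. Groisman and S. Saglietti, \emph{Stability of gas measures under perturbations and discretizations}, arXiv:1508.04183.

\bibitem{GK} N. L. Garcia and T. G. Kurtz, \emph{Spatial birth and death processes as solutions of stochastic equations}, ALEA 1 (2006), 281--303.

\bibitem{GJ} A. G\"obel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins and L. Schiller, \emph{Uniqueness, analyticity and mixing for Gibbs point processes via spectral gaps}, arXiv:2606.28009.

\bibitem{He} Q. He, \emph{Analyticity for locally stable hard-core gases via recursion}, arXiv:2405.04451.

\bibitem{HPP} T. Helmuth, M. Pappik and W. Perkins, \emph{Simple analyticity criteria for repulsive multi-body potentials}, arXiv:2509.04287.

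\bibitem{HH} C. Hofer-Temmel and P. Houdebert, \emph{Disagreement percolation for Gibbs ball models}, Stochastic Process. Appl. 129 (2019), 3922--3940.

\bibitem{K} F. P. Kelly, \emph{Stochastic models of computer communication systems}, J. Roy. Statist. Soc. Ser. B 47 (1985), 379--395.

\bibitem{LO} G. Last and M. Otto, \emph{Disagreement coupling of Gibbs processes with an application to Poisson approximation}, arXiv:2104.00737.

\bibitem{MP1} M. Michelen and W. Perkins, \emph{Analyticity for classical gasses via recursion}, arXiv:2008.00972.

\bibitem{MP2} M. Michelen and W. Perkins, \emph{Potential-weighted connective constants and uniqueness of Gibbs measures}, arXiv:2109.01094.

\bibitem{NZ} X. X. Nguyen and H. Zessin, \emph{Integral and differential characterizations of the Gibbs process}, Math. Nachr. 88 (1979), 105--115.

\bibitem{P} M. D. Penrose, \emph{Continuum percolation and Euclidean minimal spanning trees in high dimensions}, Ann. Appl. Probab. 6 (1996), 528--544.

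\bibitem{T} H. Thorisson, \emph{Convergence in density in finite time windows and the Skorohod representation}, arXiv:1508.07838.

\end{thebibliography}
\end{document}
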